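\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\frk}{frk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Problem}[Theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[Theorem]{Definition}
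\newtheorem{exmp}[Theorem]{Example}
\newtheorem{rem}[Theorem]{Remark}
\newtheorem{say}[Theorem]{}

\begin{document}

\title{Singularities with positive symmetric signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the differential and the syzygy symmetric signatures of
Brenner and Caminata exist for every normal complex singularity, and that each
is either zero or the reciprocal of an integer. A singularity which is log
canonical in codimension two has positive differential symmetric signature if
and only if it is a quotient singularity. In dimension at least three, the
syzygy symmetric signature vanishes at every singular point. In dimension two,
it can be positive at points which are not log canonical, and it can differ
from the reciprocal of the group order at quotient singularities.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
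Let $X$ be a normal complex variety of dimension $d\geq 2$, let $x\in X$ be a
closed point, and let $(R,\m)$ be the local ring $\OO_{X,x}$. The \emph{free
rank} $\frk N$ of a finitely generated $R$-module $N$ is the largest rank of a
free direct summand of $N$.

In positive characteristic, the asymptotic proportion of free summands in the
Frobenius push-forwards of a local ring is its $F$-signature ([HL]). This limit
exists ([T]), it is positive exactly for strongly $F$-regular rings ([AL]), and
it equals $1/|\Gamma|$ for a tame quotient by a linear group $\Gamma$ without
pseudo-reflections ([WY]). To obtain an invariant of the same kind in
characteristic zero, Brenner and Caminata [BC1] replaced the Frobenius by
reflexive symmetric powers. For a finitely generated module $M$ of rank
$r\geq 1$, they set
$$
s(M)=\lim_{N\to\infty}
\frac{\sum_{q=0}^N\frk\,(\Sym^qM)^{**}}{\sum_{q=0}^N\rank\,(\Sym^qM)^{**}},
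$$
provided that the limit exists. The \emph{differential} and the \emph{syzygy
symmetric signatures} are
$$
s_{d\sigma}(X,x)=s(\Omega_{R/\CC})\qquad\text{and}\qquad
s_{\sigma}(X,x)=s(\Syz^d_R\CC),
$$
where $\Syz_R^d\CC$ is the $d$-th syzygy module in the minimal free resolution
of the residue field.

The following values are known. Brenner and Caminata proved that both
signatures equal $1/|\Gamma|$ for the Du Val singularity $\CC^2/\Gamma$, and
that $s_{d\sigma}=0$ for the cone over a smooth plane cubic ([BC1]). Caminata
and Katth\"an proved $s_\sigma=1/|\Gamma|$ for cyclic quotient surface
singularities ([CK]). In higher dimension, $s_{d\sigma}=1/|\Gamma|$ for quotient
singularities, and $s_{d\sigma}=0$ for isolated hypersurface singularities of
dimension at least three ([BC2]). These computations leave two basic problems
open.

\begin{Problem}\label{P1}
Do the two symmetric signatures always exist, and which values can they take?
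\end{Problem}

\begin{Problem}\label{P2}
Which singularities have positive symmetric signature?
\end{Problem}

By a \emph{quasi-\'etale cover} of $(X,x)$ with group $\Gamma$ we mean a normal
variety $Y$ with an action of a finite group $\Gamma$, which fixes a point $y$
and is free outside a subset of codimension at least two, together with an
\'etale morphism $(Y,y)/\Gamma\to (X,x)$. We use the convention $1/|H|=0$ for an
infinite group $H$. Our main result answers both problems for every module over
a normal complex singularity.

\begin{Theorem}\label{main}
Let $M$ be a finitely generated $R$-module of rank $r\geq1$, and let $V=\CC^r$.
\begin{enumerate}
\item[(i)] There is a reductive subgroup $H\subset\GL(V)$ such that
$$\frk\,(\Sym^qM)^{**}=\dim\,(\Sym^qV)^H\qquad\text{for every } q\geq0 .$$
\item[(ii)] The limit $s(M)$ exists and equals $1/|H|$.
\item[(iii)] We have $s(M)>0$ if and only if there is a quasi-\'etale cover
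$(Y,y)$ such that $(M\otimes_R\OO_{Y,y})^{**}$ is free. In this case $1/s(M)$ is
the order of the image of the group of the cover in its action on the fiber of
this free module at $y$.
\end{enumerate}
\end{Theorem}

For the module of differentials, this gives a numerical characterization of
quotient singularities.

\begin{Theorem}\label{diff}
We have $s_{d\sigma}(X,x)>0$ if and only if $(X,x)$ has a quasi-\'etale cover
whose tangent sheaf is free.

Assume that $X$ is log canonical outside a closed subset of codimension at least
three. Then $s_{d\sigma}(X,x)>0$ if and only if $(X,x)$ is analytically
isomorphic to $(\CC^d/\Gamma,0)$ for a finite subgroup $\Gamma\subset\GL_d(\CC)$
without pseudo-reflections. In this case $s_{d\sigma}(X,x)=1/|\Gamma|$.
\end{Theorem}

The assumption holds for all log canonical singularities and for all normal
isolated singularities of dimension at least three.

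\begin{Corollary}\label{top}
Assume that $X$ is log canonical outside a closed subset of codimension at least
three.
\begin{enumerate}
\item[(i)] We have $s_{d\sigma}(X,x)=1$ if and only if $x$ is a non-singular
point. We have $s_{d\sigma}(X,x)=1/2$ if and only if $(X,x)$ is analytically
isomorphic to the germ of $(\CC^a/\pm1)\times\CC^{d-a}$ at the origin for some
$2\leq a\leq d$. In all other cases $s_{d\sigma}(X,x)\leq 1/3$.
\item[(ii)] If $X$ is locally a complete intersection and is non-singular in
codimension two, then $s_{d\sigma}$ vanishes at every singular point of $X$.
\end{enumerate}
\end{Corollary}

The syzygy signature turns out to behave quite differently.

\begin{Theorem}\label{syz}
Let $x$ be a singular point of $X$.
\begin{enumerate}
\item[(i)] If $d\geq3$, then $s_\sigma(X,x)=0$.
\item[(ii)] If $(X,x)$ is a rational surface singularity with reduced
fundamental cycle, then $s_\sigma(X,x)=1/|\det(E_i\cdot E_j)|$, where the $E_i$
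are the exceptional curves of the minimal resolution.
\item[(iii)] If $x$ is the vertex of the cone over a smooth plane cubic, then
$s_\sigma(X,x)=1/8$.
\end{enumerate}
\end{Theorem}

In particular, the formula $s_\sigma=1/|\Gamma|$ of [BC1] and [CK] does not
extend to all quotient surface singularities, and the positivity of $s_\sigma$
does not imply log canonicity (Example \ref{ex}).

The group $H$ of Theorem \ref{main} is the stabilizer of a closed orbit in an
affine model of the frame bundle of $M$. The idea of attaching a minimal
reductive structure group to a vector bundle is not new: it appears in the work
of Bogomolov [Bo] and, for tensor categories, of Andr\'e--Kahn [AK] and
O'Sullivan [O]. We derive the local version that we need from Luna's slice
theorem. Non-normal rings and positive characteristic are not treated here.

\section{Preliminaries on free ranks and closed orbits}

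\begin{Lemma}\label{pair}
For a finitely generated module $N$ over a Noetherian local ring $(R,\m)$, the
free rank of $N$ is the rank of the bilinear form
$$N/\m N\times N^*/\m N^*\longrightarrow R/\m$$
induced by evaluation.
\end{Lemma}

\begin{proof}
The form has rank at least $a$ if and only if there are homomorphisms
$R^a\to N\to R^a$ whose composite is invertible modulo $\m$. Such a composite is
invertible, so this happens if and only if $R^a$ is a direct summand of $N$.
\end{proof}

Hence the free rank is additive on direct sums. It is also unchanged by
completion and by passage to an \'etale neighborhood of $x$. Symmetric powers,
duals and minimal resolutions commute with these operations, so we may use them
freely when computing signatures.

\begin{say}\label{frame}
Let $M$ be as in Theorem \ref{main}, and put $G=\GL(V)$. After shrinking $X$, we
assume that $X$ is affine and that $M$ is the stalk of a coherent sheaf
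$\mathcal M$. Let $U\subset X$ be the open set where $X$ is non-singular and
$\mathcal M^{**}$ is locally free. Its complement has codimension at least two.
Let $P\to U$ be the frame bundle of $\mathcal M^{**}|_U$, which is a principal
$G$-bundle, and put
$$A=H^0(P,\OO_P).$$
The ring $A$ is a domain and a union of finite-dimensional $G$-modules. It need
not be finitely generated. Since $X$ is normal, $A^G=\OO(U)=\OO(X)$.

For a finite-dimensional $G$-module $W$, put
$$M_W=(A\otimes W)^G=H^0(U,P\times^GW).$$
If $W=V^{\otimes a}\otimes V^{*\otimes b}$, then $M_W$ is the module of sections
of the reflexive hull of $\mathcal M^{\otimes a}\otimes\mathcal M^{*\otimes b}$.
Every $W$ is a direct summand of a sum of such tensor spaces, so every $M_W$ is
a finitely generated reflexive $\OO(X)$-module. A reflexive module on $X$ is
determined by its restriction to the complement of any closed subset of
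codimension at least two. Therefore
\begin{equation}\label{assoc}
M_{W^*}=(M_W)^*\qquad\text{and}\qquad (M_{\Sym^qV})_x=(\Sym^qM)^{**}.
\end{equation}
\end{say}

\begin{say}\label{luna}
\emph{The slice theorem} ([Lu]). Let a reductive group $G$ act on an affine
variety $Z$, and let $x$ be a closed point of $Z\git G=\Spec\OO(Z)^G$. The fiber
of $Z$ over $x$ contains exactly one closed orbit $Gp$, and the stabilizer $H$ of
$p$ is reductive. There is an $H$-stable locally closed affine subset
$\Sigma\subset Z$ containing $p$ such that $\Sigma\git H\to Z\git G$ is \'etale
and
$$G\times^H\Sigma\ \cong\ Z\times_{Z\git G}(\Sigma\git H).$$
The left hand side maps to $G/H$. We shall use two consequences.
\begin{enumerate}
\item[(a)] The stabilizer of every closed point of $Z$ over $x$ is conjugate to
a subgroup of $H$.
\item[(b)] There are a connected affine \'etale neighborhood $(X',x')$ of
$(Z\git G,x)$ and a $G$-equivariant morphism $Z\times_{Z\git G}X'\to G/H$.
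\end{enumerate}
\end{say}

\begin{Lemma}\label{molien}
For a reductive subgroup $H\subset\GL(V)$, we have
$$\lim_{N\to\infty}
\frac{\sum_{q\leq N}\dim\,(\Sym^qV)^H}{\sum_{q\leq N}\dim\Sym^qV}=\frac1{|H|}.$$
\end{Lemma}

\begin{proof}
The denominator is $\binom{N+r}{r}$. If $H$ is finite, Molien's formula shows
that the numerator is the coefficient of $t^N$ in
$$\frac1{|H|}\sum_{h\in H}\frac{1}{(1-t)\det(1-th)}.$$
The term $h=1$ contributes $\binom{N+r}{r}/|H|$. For $h\neq1$, the poles of the
corresponding term are roots of unity and have order at most $r$, so that term
contributes $O(N^{r-1})$.

If $H$ is infinite, its identity component acts non-trivially on $V^*$, so a
general orbit in $V^*$ has positive dimension. The finitely generated graded
ring $(\Sym V)^H=\OO(V^*)^H$ then has dimension at most $r-1$, and the numerator
is $O(N^{r-1})$.
\end{proof}

\begin{Lemma}\label{cov}
Let $(S,\n)$ be the local ring, or the completed local ring, of a normal complex
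variety at a closed point. Let a finite group $\Gamma$ act on $S$, freely in
codimension one. For a finite-dimensional $\Gamma$-module $W$, the free rank of
$(S\otimes W)^\Gamma$ over $S^\Gamma$ is $\dim W^\Gamma$.
\end{Lemma}

\begin{proof}
The modules $(S\otimes W)^\Gamma$ and $(S\otimes W^*)^\Gamma$ are reflexive. By
\'etale descent they are dual to each other in codimension one, hence they are
dual to each other. Reduction modulo $\n$ maps them onto $W^\Gamma$ and
$(W^*)^\Gamma$, compatibly with the pairings. The pairing between these two
vector spaces is perfect, so Lemma \ref{pair} applies.
\end{proof}

\section{Characterization of modules with positive signature}

We keep the notation of \ref{frame}.

\begin{defn}
A \emph{model} is a finitely generated $G$-stable $\OO(X)$-subalgebra
$B\subset A$. A model satisfies $B^G=\OO(X)$, so $(\Spec B)\git G=X$. We denote
by $H_B$ the stabilizer of a point of the closed orbit of $\Spec B$ over $x$. It
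is a reductive subgroup of $G$, defined up to conjugation.
\end{defn}

Every finite subset of $A$ is contained in a model.

\begin{Lemma}\label{stable}
There is a model $B_0$ such that $H_B$ is conjugate to $H_{B_0}$ for every model
$B\supset B_0$.
\end{Lemma}

\begin{proof}
Choose $B_0$ so that $H_{B_0}$ has the smallest possible dimension and, subject
to this, the smallest possible number of connected components. Let
$B\supset B_0$. The morphism $\Spec B\to\Spec B_0$ is equivariant over $X$, so
$H_B$ fixes a closed point of $\Spec B_0$ over $x$. By \ref{luna}(a), $H_B$ is
conjugate to a subgroup of $H_{B_0}$. By the choice of $B_0$, this subgroup has
the same dimension as $H_{B_0}$ and at least as many components. Hence it equals
$H_{B_0}$.
\end{proof}

From now on we put $H=H_{B_0}$.

\begin{Proposition}\label{formula}
For every finite-dimensional $G$-module $W$, we have
$$\frk\,(M_W)_x=\dim W^H .$$
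\end{Proposition}

\begin{proof}
Finite sets of generators of $M_W$ and $M_{W^*}$ involve only finitely many
elements of $A$. So there is a model $B\supset B_0$ with
$$M_W=(B\otimes W)^G,\qquad M_{W^*}=(B\otimes W^*)^G .$$
We regard the elements of these modules as equivariant morphisms from $\Spec B$
to $W$ and to $W^*$. By Lemma \ref{stable}, the closed orbit of $\Spec B$ over
$x$ contains a point $p$ with stabilizer $H$.

Since this orbit is closed, the restriction $B\to\OO(G/H)$ is surjective. Taking
$G$-invariants is exact, so evaluation at $p$ gives a surjection
$$M_W\longrightarrow(\OO(G/H)\otimes W)^G=W^H .$$
In the same way, $M_{W^*}\to(W^*)^H$ is surjective.

For $\alpha\in M_W$ and $\beta\in M_{W^*}$, the function
$\langle\alpha,\beta\rangle$ on $\Spec B$ is invariant. It therefore belongs to
$\OO(X)$, and
$$\langle\alpha,\beta\rangle(x)=\langle\alpha(p),\beta(p)\rangle .$$
By (\ref{assoc}) and Lemma \ref{pair}, it follows that $\frk(M_W)_x$ is the rank
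of the pairing $W^H\times(W^*)^H\to\CC$. This pairing is perfect because $H$ is
reductive.
\end{proof}

By (\ref{assoc}) and Lemma \ref{molien}, Proposition \ref{formula} proves parts
(i) and (ii) of Theorem \ref{main}. The next two propositions prove part (iii).

\begin{Proposition}\label{suff}
Let $(Y,y)$ be a quasi-\'etale cover with group $\Gamma$, and let $(S,\n)$ be the
local ring $\OO_{Y,y}$. Assume that $N=(M\otimes_RS)^{**}$ is free, and let
$\overline\Gamma$ be the image of $\Gamma$ in $\GL(N/\n N)$. Then
$s(M)=1/|\overline\Gamma|$.
\end{Proposition}

\begin{proof}
We may assume that $R=S^\Gamma$. Put $V'=N/\n N$. By averaging, the surjection
$N\to V'$ has a $\Gamma$-equivariant $\CC$-linear section. By Nakayama's lemma,
this section induces an equivariant isomorphism $S\otimes V'\cong N$. We obtain
$$(\Sym^qM)^{**}\cong(S\ot\Sym^qV')^\Gamma,$$
since both sides are reflexive and they agree in codimension one by \'etale
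descent. Now apply Lemmas \ref{cov} and \ref{molien}.
\end{proof}

\begin{Proposition}\label{nec}
If $H$ is finite, there is a quasi-\'etale cover $(Y,y)$ with group $H$ such that
$(M\otimes_R\OO_{Y,y})^{**}$ is free.
\end{Proposition}

\begin{proof}
Apply \ref{luna}(b) to $Z=\Spec B_0$, and let $U'\subset X'$ be the inverse image
of $U$. Composing with the natural morphism $P\to\Spec B_0$, we obtain a
$G$-equivariant morphism
$$P\times_UU'\longrightarrow G/H .$$
Its fiber $Q$ over the base point is a principal $H$-bundle on $U'$, and
$P\times_UU'=Q\times^HG$. In particular, the pull-back of $\mathcal M^{**}$ to
$Q$ is trivial.

Let $Y$ be the normalization of $X'$ in the finite \'etale cover $Q\to U'$. It
is normal and finite over $X'$, each of its components maps onto $X'$, and
$Y/H=X'$. The action of $H$ is free on $Q$, whose complement in $Y$ has
codimension at least two. Hence the reflexive pull-back of $\mathcal M$ to $Y$ is
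free, and for every $W$ we have
\begin{equation}\label{desc}
M_W\otimes_{\OO(X)}\OO(X')=(\OO(Y)\otimes W)^H .
\end{equation}

It remains to show that $Y$ is irreducible and that $H$ fixes a point over $x'$.
Choose a point $y$ over $x'$, and let $H_y$ be its stabilizer. The group $H$ acts
transitively on the fiber over $x'$, so the completion of (\ref{desc}) at $x'$ is
$(\widehat\OO_{Y,y}\otimes W)^{H_y}$. Lemmas \ref{cov} and \ref{molien} give
$s(M)=1/|H_y|$. We already know that $s(M)=1/|H|$, so $H_y=H$ and $y$ is the only
point over $x'$. Thus every component of $Y$ passes through $y$. Since $Y$ is
normal, it is irreducible.
\end{proof}

\begin{rem}
Theorem \ref{main}(i) also describes the case $s(M)=0$. The series
$\sum_q\frk\,(\Sym^qM)^{**}\,t^q$ is the Hilbert series of the finitely generated
algebra $(\Sym V)^H$. It is therefore a rational function, and the free ranks are
given by a quasi-polynomial for large $q$.
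\end{rem}

\section{The differential and the syzygy signatures}

The Lipman--Zariski problem asks whether a complex variety with locally free
tangent sheaf is non-singular. We use the following two known cases: the answer
is affirmative for log canonical varieties ([D], [GK]), and for normal varieties
whose singular locus has codimension at least three ([F]).

\begin{proof}[Proof of Theorem \ref{diff}]
For a quasi-\'etale cover $(Y,y)$, the reflexive pull-back of $\Omega_X$ is
$\Omega_Y^{**}$, because the two sheaves agree in codimension one. So the first
assertion follows from Theorem \ref{main}(iii).

Now let $X$ be log canonical outside a closed subset of codimension at least
three, and assume that $s_{d\sigma}(X,x)>0$. Take a quasi-\'etale cover $(Y,y)$
with group $\Gamma$ and free tangent sheaf. Log canonicity is preserved by finite
covers which are \'etale in codimension one ([KM], Proposition 5.20). Hence $Y$
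is log canonical outside a closed subset of codimension at least three. By [D] or
[GK], $Y$ is non-singular outside this subset, and then it is non-singular by
[F].

The action of $\Gamma$ near $y$ is analytically equivalent to its linear action
on $T_yY$. This linear action is therefore faithful and has no
pseudo-reflections, and $(X,x)$ is analytically isomorphic to $(T_yY/\Gamma,0)$.

Conversely, let $\Gamma\subset\GL_d(\CC)$ be a finite group without
pseudo-reflections, and suppose that $\widehat R=S^\Gamma$ with
$S=\CC[[z_1,\ldots,z_d]]$. The completion of $(\Sym^q\Omega_{R/\CC})^{**}$ is
$(S\otimes\Sym^q(\CC^d)^*)^\Gamma$. Lemmas \ref{cov} and \ref{molien} give
$s_{d\sigma}(X,x)=1/|\Gamma|$, as in [BC2].
\end{proof}

\begin{rem}
By the first assertion of Theorem \ref{diff} and the argument above, removing the
assumption from the second assertion is equivalent to an affirmative answer to
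the Lipman--Zariski problem for all normal varieties. Indeed, a singular point
with free tangent sheaf has $s_{d\sigma}=1$, whereas a singular quotient
singularity has $s_{d\sigma}\leq1/2$.
\end{rem}

\begin{proof}[Proof of Corollary \ref{top}]
Part (i) follows from Theorem \ref{diff} by diagonalizing the generator of a
group of order two.

For (ii), suppose that $s_{d\sigma}(X,x)>0$, and let $(Y,y)$ be the non-singular
cover found above. By purity of the branch locus, it is \'etale over the
non-singular locus of $X$. By Grothendieck's purity theorem for complete
intersections of dimension at least three ([G], Expos\'e X, Th\'eor\`eme 3.4), it
is \'etale everywhere. Hence $x$ is a non-singular point.
\end{proof}

We now turn to the syzygy signature. The first step of the next proof is the
acyclicity lemma of Peskine and Szpiro [PS].

\begin{proof}[Proof of Theorem \ref{syz}(i)]
Let $F_\bullet$ be the minimal free resolution of $\CC$ over $R$, so that
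$$M=\Syz^d_R\CC=\ker(F_{d-1}\to F_{d-2}).$$
This is a non-zero reflexive module. Suppose that $s(M)>0$. By Theorem
\ref{main}, there is a quasi-\'etale cover $(Y,y)$, with group $\Gamma$, on which
the reflexive pull-back of $M$ is free. It is enough to show that $\Gamma$ is
trivial. For then $M$ is free, so $R$ is regular, contrary to the assumption.

Replace $R$ by its completion, and let $(S,\n)$ be the completion of
$\OO_{Y,y}$. Then $R=S^\Gamma$. By Hochster's theorem [H], there is a big
Cohen--Macaulay $S$-module $L$: some system of parameters of $S$ is a regular
sequence on $L$, and $L\neq\n L$.

\medskip
\noindent{\bf Claim 1.} $\Tor_1^R(\CC,L)=0$.

The complex $0\to M\to F_{d-1}\to\cdots\to F_0\to0$ is locally split exact on
the punctured spectrum of $R$. Hence the reflexive $S$-module
$$N=\ker(F_{d-1}\otimes S\to F_{d-2}\otimes S)$$
agrees with $M\otimes S$ on the punctured spectrum of $S$. Thus
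$N=(M\otimes S)^{**}$ is free, and
$$C_\bullet:\quad 0\to N\to F_{d-1}\otimes S\to\cdots\to F_0\otimes S\to0$$
is a complex of finite free $S$-modules of length $d$, locally split exact on
the punctured spectrum.

It follows that the homology of $C_\bullet\otimes_SL$ is supported at $\n$. Since
$H^i_\n(L)=0$ for $i\neq d$, we have
$$C_\bullet\otimes_SL\ \simeq\ {\bf R}\Gamma_\n(C_\bullet\otimes_SL)\ \simeq\
C_\bullet\otimes_SH^d_\n(L)[-d]$$
in the derived category. The last complex lies in cohomological degrees
$0,\ldots,d$. Hence $H_i(C_\bullet\otimes_SL)=0$ for $i>0$. As $d\geq3$, the
complexes $C_\bullet\otimes_SL$ and $F_\bullet\otimes_RL$ agree in homological
degrees $0,1,2$. The claim follows.

\medskip
\noindent{\bf Claim 2.} The $S$-module $S$ is a direct summand of $L$.

By Claim 1 and induction on the length, $\Tor_1^R(K,L)=0$ for every $R$-module
$K$ of finite length. So for every $n$, the module $L/\m^nL$ is flat, hence free,
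over the Artinian ring $R/\m^n$. Choose elements of $L$ which lift a basis of the
non-zero vector space $L/\m L$. They form a basis of each $L/\m^nL$. Taking the
coefficient of one fixed basis element gives an $R$-linear surjection
$$\varphi:L\longrightarrow\varprojlim R/\m^n=R .$$

Let $\Tr:S\to R$ be the sum over $\Gamma$. Because $S$ is \'etale over $R$ in
codimension one, the map $S\to\Hom_R(S,R)$, $a\mapsto\Tr(a\,\cdot)$, is an
isomorphism of reflexive modules. By adjunction, $\varphi=\Tr\circ\psi$ for an
$S$-linear map $\psi:L\to S$. Since $\Tr(\n)\subset\m$ and $\varphi$ is
surjective, the image of $\psi$ is not contained in $\n$. Hence $\psi$ is
surjective, and the claim follows.

\medskip
The two claims give $\Tor_1^R(\CC,S)=0$, so $S$ is a free $R$-module of rank
$|\Gamma|$. On the other hand, by Lemma \ref{pair}, the free rank of $S$ over $R$
is the rank of the form
$$(a,b)\longmapsto\Tr(ab)\bmod\m=|\Gamma|\,a(y)b(y),$$
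which is one. Therefore $|\Gamma|=1$.
\end{proof}

The rank one modules in the next proof are among those studied by Wunram [W].

\begin{proof}[Proof of Theorem \ref{syz}(ii)]
We may assume that $R$ is complete. Let $f:\widetilde X\to\Spec R$ be the minimal
resolution, and let $Z=\sum_iE_i$ be the fundamental cycle. We use the following
facts on rational surface singularities ([Ar], [Li]).
\begin{itemize}
\item The curve $Z$ is a tree of smooth rational curves, and
$H^1(\OO_{\widetilde X})=0$.
\item We have $\m\OO_{\widetilde X}=\OO_{\widetilde X}(-Z)$ and
$\dim\m/\m^2=\mu+1$, where $\mu=-Z^2$.
\item Intersection with the curves $E_i$ identifies $\Cl(R)$ with the cokernel of
the matrix $(E_i\cdot E_j)$.
\end{itemize}

For a general $h\in\m$, Bertini's theorem on $Z$ gives
$$\operatorname{div}(h)=Z+D,\qquad D=D_1+\cdots+D_\mu,$$
where the $D_j$ are disjoint non-exceptional prime divisors, each meeting $Z$
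transversally at one point. Let $\p_j\subset R$ be the ideal of $f(D_j)$. Since
$\m$ generates the maximal ideal of the local ring $\OO(D_j)$, Nakayama's lemma
gives $\OO(D_j)=R/\p_j$.

As $H^1(\OO_{\widetilde X})=0$, there is
$g_j\in H^0(\OO_{\widetilde X}(D_j))$ which restricts to a generator of
$\OO_{D_j}(D_j)$. The function $g_j$ is regular along $D_l$ for $l\neq j$.
Therefore
$$H^0(\OO_{\widetilde X}(D))/R\ =\ \bigoplus_{j=1}^\mu(R/\p_j)\,g_j .$$
We also have
$\m=H^0(\OO_{\widetilde X}(-Z))=h\cdot H^0(\OO_{\widetilde X}(D))$. So the
$\mu+1$ elements $h,hg_1,\ldots,hg_\mu$ form a minimal system of generators of
$\m$. A relation $a_0+\sum_j a_jg_j=0$ amounts to a choice of $a_j\in\p_j$ for
$1\leq j\leq\mu$. Hence
$$\Syz^2_R\CC\cong\p_1\oplus\cdots\oplus\p_\mu .$$

It follows that $\frk(\Sym^q\Syz^2_R\CC)^{**}$ is the number of
$\alpha\in\ZZ_{\geq0}^\mu$ such that $\sum_j\alpha_j=q$ and
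$\sum_j\alpha_j[\p_j]=0$ in $\Cl(R)$. Let $\Lambda\subset\Cl(R)$ be the subgroup
generated by the classes $[\p_j]$. Its character group acts faithfully and
diagonally on $\CC^\mu$ through these classes, and the number above is the
dimension of the invariants of degree $q$. By Lemma \ref{molien},
$s_\sigma(X,x)=1/|\Lambda|$.

It remains to prove that $\Lambda=\Cl(R)$. The group $\Cl(R)$ has generators
$\varepsilon_i$, one for each $E_i$, with the relations
\begin{equation}\label{rel}
-E_i^2\,\varepsilon_i=\sum_{l\neq i,\ E_l\cap E_i\neq\emptyset}\varepsilon_l .
\end{equation}
If $D_j$ meets $E_i$, then $[\p_j]=\pm\varepsilon_i$. If $E_i$ has at most one
neighbor, then $D\cdot E_i=-Z\cdot E_i>0$, so $\varepsilon_i\in\Lambda$. Choose a
root of the tree. If the generators attached to a vertex and to all its children
lie in $\Lambda$, then so does the generator attached to its parent, by
(\ref{rel}). Induction from the leaves gives $\Lambda=\Cl(R)$.
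\end{proof}

\begin{exmp}\label{ex}
For $b\geq3$, consider a singularity whose minimal resolution consists of a smooth
rational $(-b)$-curve met transversally by $b$ disjoint $(-2)$-curves, each at one
point. It is rational, its fundamental cycle is reduced, and the determinant of
its intersection matrix has absolute value $2^{b-1}b$. Thus
$s_\sigma=1/(2^{b-1}b)$.

For $b=3$, it is a quotient singularity by a non-abelian group of order $24$
([Br]). So $s_{d\sigma}=1/24$, while $s_\sigma=1/12$. For $b\geq5$, the central
curve has log discrepancy $(4-b)/b<0$. So the singularity is not log canonical,
although $s_\sigma>0$.
\end{exmp}

\begin{proof}[Proof of Theorem \ref{syz}(iii)]
Let $E$ be the cubic and $\mathcal L=\OO_E(1)$. On the punctured cone,
$M=\Syz^2_R\CC$ is the pull-back of
$$\mathcal F=\ker(\OO_E^{\oplus3}\to\mathcal L),$$
a vector bundle of rank $2$ and degree $-3$. We have $H^0(\mathcal F)=0$, and
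$\mathcal F^*$ is globally generated. So a line bundle summand of $\mathcal F^*$
would be non-trivial and globally generated, hence of degree at least two. As
$\deg\mathcal F^*=3$, the bundle $\mathcal F$ is indecomposable. Its rank and
degree are coprime, so by [At] its endomorphism bundle is the direct sum of the
four line bundles of order dividing two.

These four line bundles have distinct classes in
$\Cl(R)=\operatorname{Pic}(E)/\ZZ\mathcal L$, and $\det\mathcal F$ has trivial
class there. Proposition \ref{formula} now gives
$$\dim(\textstyle\bigwedge^2V)^H=1,\qquad\dim(\End V)^H=1,\qquad
\dim(\End V\otimes\End V)^H=4 .$$
Thus $H\subset\SL(V)$, and $\mathfrak{sl}(V)$ is the sum of three distinct
non-trivial characters of $H$. This set of characters is closed under inversion
and has trivial product, so each of them has order two. Hence the image of $H$ in
$\operatorname{PGL}(V)$ is the Klein four-group. An element of $\SL(V)$ whose
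image has order two has square $-1$, so $-1\in H$. Therefore $H$ is the quaternion
group of order $8$, and $s_\sigma(X,x)=1/8$.
\end{proof}

\vskip.5truecm
\noindent{\bf References.}
\begin{itemize}
\item[{[AL]}] I. Aberbach and G. Leuschke, \emph{The $F$-signature and strong
$F$-regularity}, Math. Res. Lett. 10, 51--56 (2003).

\item[{[AK]}] Y. Andr\'e and B. Kahn, \emph{Nilpotence, radicaux et structures
mono\"\i dales}, with an appendix by P. O'Sullivan, Rend. Sem. Mat. Univ. Padova
108, 107--291 (2002).

\item[{[Ar]}] M. Artin, \emph{On isolated rational singularities of surfaces},
Amer. J. Math. 88, 129--136 (1966).

\item[{[At]}] M. F. Atiyah, \emph{Vector bundles over an elliptic curve}, Proc.
London Math. Soc. (3) 7, 414--452 (1957).

\item[{[Bo]}] F. A. Bogomolov, \emph{Stable vector bundles on projective
surfaces}, Mat. Sb. 185, no. 4, 3--26 (1994).

\item[{[BC1]}] H. Brenner and A. Caminata, \emph{The symmetric signature}, Comm.
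Algebra 45, 3730--3756 (2017).

\item[{[BC2]}] H. Brenner and A. Caminata, \emph{Differential symmetric signature
in high dimension}, Proc. Amer. Math. Soc. 147, 4147--4159 (2019).

\item[{[Br]}] E. Brieskorn, \emph{Rationale Singularit\"aten komplexer
Fl\"achen}, Invent. Math. 4, 336--358 (1968).

\item[{[CK]}] A. Caminata and L. Katth\"an, \emph{The symmetric signature of
cyclic quotient singularities}, J. Commut. Algebra 11, 163--174 (2019).

\item[{[D]}] S. Druel, \emph{The Zariski--Lipman conjecture for log canonical
spaces}, Bull. London Math. Soc. 46, 827--835 (2014).

\item[{[F]}] H. Flenner, \emph{Extendability of differential forms on
non-isolated singularities}, Invent. Math. 94, 317--326 (1988).

\item[{[GK]}] P. Graf and S. J. Kov\'acs, \emph{An optimal extension theorem for
$1$-forms and the Lipman--Zariski conjecture}, Doc. Math. 19, 815--830 (2014).

\item[{[G]}] A. Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents
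et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, North-Holland (1968).

\item[{[H]}] M. Hochster, \emph{Topics in the Homological Theory of Modules over
Commutative Rings}, CBMS Regional Conf. Ser. in Math. 24 (1975).

\item[{[HL]}] C. Huneke and G. Leuschke, \emph{Two theorems about maximal
Cohen--Macaulay modules}, Math. Ann. 324, 391--404 (2002).

\item[{[KM]}] J. Koll\'ar and S. Mori, \emph{Birational Geometry of Algebraic
Varieties}, Cambridge Tracts in Math. 134 (1998).

\item[{[Li]}] J. Lipman, \emph{Rational singularities, with applications to
algebraic surfaces and unique factorization}, Publ. Math. IH\'ES 36, 195--279
(1969).

\item[{[Lu]}] D. Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France 33,
81--105 (1973).

\item[{[O]}] P. O'Sullivan, \emph{The structure of certain rigid tensor
categories}, C. R. Math. Acad. Sci. Paris 340, 557--562 (2005).

\item[{[PS]}] C. Peskine and L. Szpiro, \emph{Dimension projective finie et
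cohomologie locale}, Publ. Math. IH\'ES 42, 47--119 (1973).

\item[{[T]}] K. Tucker, \emph{$F$-signature exists}, Invent. Math. 190, 743--765
(2012).

\item[{[WY]}] K.-i. Watanabe and K.-i. Yoshida, \emph{Minimal relative
Hilbert--Kunz multiplicity}, Illinois J. Math. 48, 273--294 (2004).

\item[{[W]}] J. Wunram, \emph{Reflexive modules on quotient surface
singularities}, Math. Ann. 279, 583--598 (1988).
\end{itemize}

\end{document}
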